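# Dual-species atomic absorption image reconstruction with the fewest reference frames

Claude

*Autonomous unpublished manuscript*

## Abstract

Absorption imaging requires the probe profile behind an atomic cloud, which is commonly inferred from a library of atom-free frames. We determine how large this library must be when the probe is a coherent superposition of $K$ unknown optical modes. Fitting the complex field recovers the noiseless reference exactly from $2K$ frames per species, without species labels or knowledge of $K$. For unrestricted mode amplitudes, no method can use fewer frames, and linear combinations of frames need $K^2$. At high photon number the fit attains the Cramér–Rao bound. With $n$ frames and a large atom-free border, its mean photon efficiency is $1-(2K-1)/(n+1)$, against at most $1-K^2/(n+1)$ for linear methods. For weak fringes we give a polynomial-time algorithm that converges from $2K+1$ frames and is stable under noise. Exact recovery extends to drifting beams. The results are proved within the model and have not been tested on measured images.

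## I. Introduction

Density profiles of ultracold gases are usually measured by dividing an image of the shadow of the cloud by an image of the probe alone [1]. Coherent light carries interference patterns from dust and optical surfaces. If these patterns move between the two exposures, the division leaves fringes in the optical density (OD).

Mechanical stabilization and short exposure intervals reduce this motion. What remains is removed by synthesizing a better reference. Linear methods, including principal component analysis (PCA), combine library frames so as to match the atom-free border of the image [2–5]. Neural networks learn to complete the masked center from the border [6]. Lee and Shin showed that one network can serve both $^6$Li and $^{23}$Na without species labels, and they followed drifts by fine-tuning on 54 to 264 fresh images per day [7]. Spielman and Zwolak recently found that networks improve only slightly on linear methods, and that a badly contaminated beam can require about $10^4$ training images [8]. They also pointed out that linear methods may need many components because intensity is quadratic in the field. These studies do not determine how many frames are necessary or how much noise is unavoidable.

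Modeling the field instead of the intensity is an existing idea. Pogorelyuk, Kasdin, and Rowley used it for coronagraph speckle, with known mirror dithers supplying phase diversity, and noted the quadratic gap between the two dimensions [9]. Ptychography uses a related model for a fluctuating probe [10]. In phase retrieval with *known* measurement vectors, $2K$ generic intensities determine almost every vector in $\mathbb C^K$ [11], and $2K-1$ do not [12]. Moduli of complex low-rank matrices are studied under the name of phaseless rank [13]. In absorption imaging there is no controlled diversity. The modes, their amplitudes, and possibly the species are all unknown.

In this work, we show that these additional unknowns cost no additional frames. We obtain the exact number of frames needed for label-free reconstruction, the optimal noise level, and an algorithm that reaches this level for weak fringes. The cost of calibration falls from quadratic to linear in the number of modes. The lower bounds apply to every reconstruction method, including neural networks.

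## II. Method

### A. Probe-beam model

The camera has $p$ pixels, of which $b$ form the atom-free border and the rest are masked. There are $\nu$ frames. Frame $0$ contains atoms, and only its border is used. The other frames form the library. We write $\Omega$ for the set of observed pixel–frame pairs.

Each frame belongs to one of $S$ beam configurations. A dual-species system has $S=2$, and different camera positions count as further configurations. In a frame $t$ of configuration $\sigma$, the probe intensity at pixel $j$ is

$$
I_{jt}=|E_{jt}|^2,\qquad E_{jt}=u_j^{\sigma}\cdot a_t=\sum_{k=1}^{K_\sigma}u^\sigma_{jk}a_{tk}. \tag{1}
$$

The $K_\sigma\ge2$ complex modes describe, for example, the main beam and its parasitic reflections. The recorded counts $c_{jt}$ are independent Poisson variables with means $NI_{jt}$.

The amplitudes are $a_t=a^\sigma(s_t)$, where the state $s_t$ of the apparatus lies in a connected open subset of a Euclidean space. The unknown function $a^\sigma$ is real analytic, and its values span $\mathbb C^{K_\sigma}$. We call the amplitudes *free* if $a^\sigma(s)=s$ ranges over $\mathbb C^{K_\sigma}$. The modes and states have an arbitrary joint probability density, to which "almost surely" refers.

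Throughout, $K$ is the mode number and $n$ the number of library frames for the configuration of frame $0$. We set $d=2K-1$ and $K_{\rm tot}=\sum_\sigma K_\sigma$. Let $r$ be the dimension of the real span of the matrices $a(s)a(s)^\dagger$. Free amplitudes have $r=K^2$, and independent vibrations of the phases alone give $r=K^2-K+1$.

### B. Fringe-removal algorithm

A candidate consists of a partition of the frames into $S'$ groups, mode numbers $K'_\sigma\le\nu$, and a complex field matrix $E'$ of rank at most $K'_\sigma$ on each group. Its complexity is

$$
\Gamma'=D'-\frac{S'}{\nu+1},\qquad D'=\sum_\sigma(2K'_\sigma-1).
$$

Unprimed symbols denote the true values. The *field fit* minimizes

$$
4\sum_{(j,t)\in\Omega}\left(\sqrt{c_{jt}}-\sqrt N\,|E'_{jt}|\right)^2+p\,\Gamma'\ln N \tag{2}
$$

subject to $|E'_{jt}|\le\mu_{\max}$, where $\mu_{\max}$ is any bound exceeding the true moduli. The reference at a masked pixel $i$ is $\hat I_{i0}=|E'_{i0}|^2$. Without noise, the rule is to take an exact fit of least complexity.

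### C. Implementation for weak fringes

The minimization in Eq. (2) is not convex. When the main beam dominates, it can be replaced by linear algebra. Here we consider one configuration with free amplitudes and known $K$. Sorting the frames is simple in this regime, because frames of the same configuration are nearly proportional on the border.

Choose one library frame and one border pixel, both marked by $*$, and form

$$
R_{jt}=\frac{I_{jt}I_{**}}{I_{j*}I_{*t}}=|1+Z_{jt}|^2,\qquad Z_{jt}=\frac{E_{jt}E_{**}}{E_{j*}E_{*t}}-1 .
$$

Up to row and column factors, $Z$ is a Schur complement of $E$, so it has rank $K-1$. Dropping its zero row and column leaves $n$ columns. By weak fringes we mean that

$$
Z_{jt}=\varepsilon\,\omega_j\cdot\chi_t,\qquad \omega_j,\chi_t\in\mathbb C^{K-1},
$$

with $\varepsilon$ small.

Write $Z=X+\mathrm iY$ and $m=2K-2$. The real matrices $X$ and $Y$ have rank $m$ and share their row and column spaces. Choose $m$ library columns $k=1,\dots,m$ as a basis, and let $v_j\in\mathbb R^m$ be row $j$ of $X$ on these columns. Then

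$$
X_{jt}=v_j^T\beta_t,\qquad Y_{jt}=v_j^TJ\beta_t,\qquad J^2=-1,
$$

where $\beta_k$ is the $k$th unit vector and $J$ is an unknown real matrix. For any other column $t$, define

$$
T_{jt}=R_{jt}-1-(v_j^T\beta_t)^2-\sum_k\beta_{tk}\left(R_{jk}-1-v_{jk}^2\right).
$$

Substituting $R=(1+X)^2+Y^2$ cancels the linear terms and gives

$$
T_{jt}=v_j^TW_tv_j,\qquad W_t=JQ_tJ^T,\qquad Q_t=\beta_t\beta_t^T-\operatorname{diag}\beta_t. \tag{3}
$$

The second-order fringes therefore reveal $J$, which carries the missing phase information. Starting from $Y=0$, we repeat four steps.

1. Set $X=\sqrt{R-Y^2}-1$ on the observed entries. Read off $v_j$, and fit each $\beta_t$ on the border by least squares.
2. For each non-basis column, regress $T_{jt}$ over the border on the linear and quadratic monomials of $v_j$. Let $W_t$ be the symmetric matrix of the quadratic part.
3. Find the pair $(F,F')$ of unit Frobenius norm that minimizes $\sum_t\|FQ_t-W_tF'\|_F^2$. This is a singular-vector problem. Set $J=F/(-\operatorname{tr}F^2/m)^{1/2}$.
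4. Set $Y_{jt}=v_j^TJ\beta_t$ for all pixels and frames. The current estimate is $R_{i0}=(1+v_i^T\beta_0)^2+Y_{i0}^2$, and $\hat I_{i0}=R_{i0}I_{i*}I_{*0}/I_{**}$.

## III. Results

### A. Performance for a dual-species atomic system

We first count the frames needed in the absence of noise.

**Theorem 1.**

(i) *Suppose that every configuration has at least $2K_\sigma$ library frames and that $b>2K_{\rm tot}\nu$. Almost surely, every exact fit with $\Gamma'\le\Gamma$ has the true partition, the true mode numbers, and the true reference $I_{i0}$ at every masked pixel.*

(ii) *For free amplitudes and $n\le2K-1$, no method is exact for almost every beam, even if it is given the labels and all amplitudes.*

(iii) *Suppose that the mask has at least $\sum_\sigma K_\sigma^2$ pixels. Almost surely, the reference on the mask is a linear combination of library frames if and only if $n\ge r$.*

Part (ii) follows the obstruction of Ref. [12]. The new content is part (i), where the same threshold is reached with nothing known about the beam. The condition on the border is mild. The geometry of Ref. [7] has $b\approx1.27\times10^5$, which for $\nu=265$ allows more than 200 modes.

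We next include photon noise. For a masked pixel $i$, let $\rho$ be the mean square of the limiting distribution of

$$
\sqrt{NI_{i0}}\left(\hat I_{i0}/I_{i0}-1\right),\qquad N\to\infty. \tag{4}
$$

The OD of a thin cloud then has mean-square error $(1+\rho)/(NI_{i0})$ to leading order. We call $\eta=1/(1+\rho)$ the *photon efficiency*. A perfect reference has $\eta=1$, and double-shot imaging with a perfectly still beam has $\eta=1/2$.

We compare with linear methods of two kinds, both of which are given the labels:

- The estimate is $\hat I_{i0}=\sum_tw_tc_{it}/N$. The weights do not use the counts at pixel $i$, and they reproduce the noiseless reference on the mask as $N\to\infty$. This covers weights fitted on the border [3].
- The estimate is a smooth function of the data that is exact on all nearby intensity arrays of rank at most $K^2$. This covers PCA with $K^2$ components.

**Theorem 2.** *Assume free amplitudes and the hypotheses of Theorem 1(i).*

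(i) *Almost surely, the error (4) of the field fit is asymptotically normal and centered, with variance $\rho_*$ equal to the Cramér–Rao bound. No estimator has a smaller local asymptotic minimax mean-square error, even if it is given the labels and mode numbers.*

(ii) *Suppose that the $n+1$ amplitude vectors are independent and identically distributed (i.i.d.), and independent of the modes. Then $\eta_*=1/(1+\rho_*)$ satisfies*

$$
\mathbb E\,\eta_*\le1-\frac{2K-1}{n+1}. \tag{5}
$$

*If the border vectors $u_j$ are i.i.d. and independent of the masked ones, equality holds in the limit $b\to\infty$. If $u_i$ and the border vectors are exchangeable, the two sides differ by at most $(2K-1)/(b+1)$.*

(iii) *Under the same assumption on the amplitudes, and with at least $K^2$ masked pixels, linear methods satisfy*

$$
\mathbb E\,\eta\le1-\frac{K^2}{n+1}\qquad(n\ge K^2). \tag{6}
$$

*For $n<K^2$, no method of either kind exists.*

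These laws do not depend on the distribution of the vibrations. With a large border, the field fit surpasses ideal double-shot imaging in mean efficiency once $n>4K-3$. A linear method needs $n>2K^2-1$. Table I evaluates both laws at the smallest and largest daily library sizes of Ref. [7].

**Table I.** Mean photon efficiency from Eqs. (5) and (6). The mode numbers are illustrative.

| $K$ | $n$ | Field fit, large border | Linear methods |
|---|---|---|---|
| 4 | 54 | 0.87 | at most 0.71 |
| 7 | 54 | 0.76 | at most 0.11 |
| 16 | 264 | 0.88 | at most 0.034 |
| 50 | 264 | 0.63 | not consistent |

Networks, and methods that add shifted copies of frames [5], lie outside the linear class. They remain subject to Theorems 1(ii) and 2(i), with $n$ counting all training frames of the configuration.

### B. Convergence for weak fringes

The iteration of Sec. II C needs only one frame more than the absolute minimum.

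**Theorem 3.** *Let $n\ge2K+1$ and $b>(K-1)(2K+1)$. For almost every choice of the vectors $\omega_j,\chi_t$, there are constants $C,c>0$ with the following property. If $0<\varepsilon\le c$ and the observed intensities have relative errors at most $\delta\le c\varepsilon^2$, then after $\ell$ rounds*

$$
\max_i\left|\hat I_{i0}/I_{i0}-1\right|\le(C\varepsilon)^{\ell+1}+C\delta. \tag{7}
$$

*If $n<K^2$ and the mask has at least $K^2$ pixels, every linear combination of noiseless library frames has relative error at least $c\varepsilon^2$ at some masked pixel.*

*Under the hypotheses of Theorem 2, $\lceil\log_2N\rceil$ rounds followed by one Gauss–Newton step attain the variance $\rho_*$ for almost every beam with $\varepsilon\le c$.*

Each round takes polynomial time. The perturbation $\delta$ is arbitrary, so it can include read noise, stray light, or neglected modes. Its amplification in Eq. (7) stays bounded as $\varepsilon\to0$. The regime $\delta\ll\varepsilon^2$ is the one in which a linear method with too few frames is limited by residual fringes rather than by noise.

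### C. Drifting conditions

Suppose that the modes drift with time $\tau$ as polynomials of degree $q$,

$$
u_j(\tau)=\sum_{l=0}^q\tau^lu_{j,l},
$$

and that the instantaneous amplitudes $a$ are free. This is Eq. (1) with $(q+1)K$ fixed modes and amplitudes $(a,\tau a,\dots,\tau^qa)$, where $\tau$ is one coordinate of the state. The products $\tau^laa^\dagger$ with $0\le l\le2q$ span a space of dimension $r=(2q+1)K^2$. Theorem 1 therefore gives the following.

**Corollary.** *Under the border and mask conditions of Theorem 1 for the enlarged model, $2(q+1)K$ noiseless library frames almost surely determine the reference for as long as the drift law holds. Linear combinations require $(2q+1)K^2$ frames.*

An abrupt realignment creates a new configuration, which $2K$ fresh frames calibrate. Under the hypotheses of Theorem 1(i), the fit separates the new frames from the old ones, and Eq. (2) then decouples. Reconstructions for the earlier configurations are unchanged, so the forgetting observed under fine-tuning [7] does not occur.

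## IV. Summary and Outlook

For a coherent probe with $K$ unknown modes, we have shown that label-free reference reconstruction takes $2K$ frames per species, where linear methods take $K^2$. The field fit also has the best possible photon efficiency at high light levels. For weak fringes, a convergent polynomial-time algorithm reaches this efficiency.

The guarantees have limits. We have not shown a lower error than the network of Ref. [7] on its measured images. Theorem 2 is asymptotic in photon number, and at low light levels regularization or spatial priors can help. The constants in Theorem 3 depend on the beam and are not explicit. The modes are assumed generic, and the advantage shrinks when their products are strongly degenerate, as for a regular grid of plane waves [9]. Natural next steps are a test on existing libraries and an efficient algorithm for strong fringes.

## V. Appendix

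### A. Proof of Theorem 1

Only null sets matter, so we may take all modes and states to be independent. A nonzero analytic function on a connected open set vanishes only on a null set. Hence, almost surely, any $K$ amplitude vectors of one configuration are linearly independent. We use the standard dimension theory of semialgebraic sets [14].

For a group of frames with amplitude matrix $A$, let $\mathcal R(A)$ be the set of intensity rows $(|u\cdot a_t|^2)_t$ with $u\in\mathbb C^K$. Let $\mathcal V(A)$ be the Zariski closure of

$$
\left\{(a_t^TH\bar a_t)_t:\ H\in\mathbb C^{K\times K},\ \operatorname{rank}H\le1\right\}.
$$

It is irreducible and has dimension at most $2K-1$. The set $\mathcal R(A)$ corresponds to $H=uu^\dagger$. It is Zariski dense in $\mathcal V(A)$, because a polynomial in $(u,w)$ that vanishes for $w=\bar u$ vanishes identically. For several groups, we take Cartesian products. Treating rows as points of a variety follows the viewpoint of Ref. [15].

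Two facts hold for the true amplitudes of one configuration.

**(F1)** *The intensity rows restricted to any $g$ frames form a set of dimension $\min(g,d)$.*

Draisma et al. prove the following [16, Theorem 1.3.1]. If a complex linear space lies in no coordinate hyperplane, its coordinatewise moduli form a set of dimension $\min\sum_P(2\operatorname{rk}P-1)$. The minimum is over partitions of the coordinates, and $\operatorname{rk}P$ is the dimension of the projection onto the part $P$. Here $\operatorname{rk}P=\min(|P|,K)$. For $g\le d$, each term is at least $|P|$, with equality for singletons, so the dimension is $g$. For $g>d$, it is at least $d$ by projection, and it cannot exceed $d$.

**(F2)** *With at least $d$ frames, every point of $\mathcal V(A)$ comes from a matrix $H$ of rank at most one.*

For $H=uw^T\ne0$, each factor of $(a_t\cdot u)(\bar a_t\cdot w)$ vanishes for at most $K-1$ frames. The linear map $H\mapsto(a_t^TH\bar a_t)_t$ thus has no nonzero root on the closed cone of such matrices. It is proper on this cone, so its image is closed. A closed constructible set is Zariski closed.

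**Part (i).** The inequality $\Gamma'\le\Gamma$ implies $D'\le D$. There are finitely many partitions and mode numbers, so we fix one choice. Its amplitudes $A'$ have at most $(D+1)\nu\le2K_{\rm tot}\nu$ real parameters.

*Step 1: the border determines the variety.* Fix the true amplitudes. Let $y(\mathbf u)$ be the true intensity row of a pixel with mode values $\mathbf u\in\mathbb C^{K_{\rm tot}}$. Call $A'$ *thin* if

$$
\mathcal U(A')=\{\mathbf u:\ y(\mathbf u)\in\mathcal R(A')\}
$$

has empty interior. The tuples $(A',\mathbf u_1,\dots,\mathbf u_b)$ with $A'$ thin and every $\mathbf u_j\in\mathcal U(A')$ form a semialgebraic set. Its dimension is at most

$$
2K_{\rm tot}\nu+b(2K_{\rm tot}-1)<2K_{\rm tot}b .
$$

Its projection onto the border modes is therefore null. Almost surely, no thin $A'$ fits the border.

For an exact fit, every polynomial that vanishes on $\mathcal V'=\mathcal V(A')$ then vanishes at $y(\mathbf u)$ on an open set of $\mathbf u$, and hence for all $\mathbf u$. Thus the true variety $\mathcal V$ lies in $\mathcal V'$. By (F1),

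$$
D=\dim\mathcal V\le\dim\mathcal V'\le D'\le D.
$$

Irreducibility gives $\mathcal V'=\mathcal V$ and $D'=D$.

*Step 2: the variety determines the labels.* Suppose that the fit divides one configuration into at least two nonempty parts, of sizes $g_l$. Since $\mathcal V'$ is a product over the fitted groups, (F1) gives

$$
d_\sigma=\sum_l\min(g_l,d_\sigma),\qquad d_\sigma=2K_\sigma-1.
$$

The right side exceeds $d_\sigma$, because $\sum_lg_l>d_\sigma$ and there are at least two parts. Hence no configuration is divided, and $S'\le S$. On the other hand, $\Gamma'\le\Gamma$ and $D'=D$ give $S'\ge S$. The partitions therefore agree. Each group has $2K'_\sigma-1\ge d_\sigma$, and equality of the sums gives $K'_\sigma=K_\sigma$.

*Step 3: the variety determines the hidden entry.* Restrict to the configuration of frame $0$ and fix a masked pixel $i$. Its fitted row lies in $\mathcal V'=\mathcal V$. By (F2), it comes from some $H$ of rank at most one, expressed through the *true* amplitudes. Put

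$$
f_H(s)=a(s)^T\left(H-u_iu_i^\dagger\right)\overline{a(s)} .
$$

An exact fit has $f_H(s_t)=0$ for every library frame. Call $H$ *wrong* if $f_H\not\equiv0$. The wrong matrices form a constructible set of complex dimension at most $2K-1$.

We impose the library equations one at a time, in a dimension argument of the type used in Ref. [17]. Before each step, choose a surviving wrong matrix in every irreducible component of the closure of the surviving set. Almost surely, the next state gives $f_H(s_t)\ne0$ for each of these finitely many matrices. The new equation then holds on no whole component, and the dimension drops. After $2K$ frames, no wrong matrix survives. Therefore $f_H(s_0)=0$, which is the claim. Fubini's theorem combines the exceptional sets of the three steps. ∎

**Part (ii).** It suffices to take $n=2K-1$ and to reveal everything except $u_i$. Dividing the $n$ library intensities by their sum defines a smooth map from $\mathbb{CP}^{K-1}$ to an affine space of the same real dimension. This map is not surjective, so its degree modulo two is zero. Every regular value thus has an even number of preimages.

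By (F1) and Sard's theorem, almost every $u$ lies over a regular value. There is then a vector $u'$, not proportional to $u$, which after rescaling gives the same library intensities. The inverse function theorem pairs neighborhoods of $u$ and $u'$, modulo phase, by a diffeomorphism that preserves the data. For almost every $a_0$ we have $|u\cdot a_0|\ne|u'\cdot a_0|$, and this persists on small neighborhoods. No function of the data is correct almost everywhere on both. ∎

**Part (iii).** The error of a linear combination at pixel $i$ is $\sum_\sigma (u_i^\sigma)^T\Delta_\sigma\bar u_i^\sigma$. Here $\Delta_\sigma=\sum_{t\in\sigma}w_ta_ta_t^\dagger$, with the convention $w_0=-1$. Each generic pixel imposes a new linear condition on these Hermitian matrices, until all of them must vanish. Exactness on the mask therefore requires

$$
\sum_{t=1}^nw_ta_ta_t^\dagger=a_0a_0^\dagger \tag{8}
$$

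over the frames of the relevant configuration. This condition is also sufficient. By analyticity, each new frame almost surely enlarges the span of the matrices $a_ta_t^\dagger$ until its dimension is $r$. Thus Eq. (8) is solvable exactly when $n\ge r$. ∎

### B. Proof of Theorem 2

**Part (i).** Let $\mu=|E|$. The variables $2(\sqrt{c_{jt}}-\sqrt N\mu_{jt})$ converge to independent standard normal variables. The first term of Eq. (2) is therefore $O_P(1)$ at the truth, and the penalty excludes $\Gamma'>\Gamma$ with probability tending to one.

For each partition and choice of mode numbers, the admissible arrays $|E'|$ form a compact set. By Theorem 1(i), an incorrect choice with $\Gamma'\le\Gamma$ has no exact fit, so its loss grows in proportion to $N$. The true choice is thus selected with probability tending to one. The loss then separates, and we keep only the group of frame $0$. Compactness and Theorem 1(i) give consistency of the entire fitted array.

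The intensity arrays are the image of a polynomial map $\Psi$ of the modes and amplitudes. At almost every parameter value, $\Psi$ is a submersion onto a neighborhood of a smooth point of the real Zariski closure of its image. All entries are almost surely positive, so the model is a smooth manifold near $\mu$. Its tangent space $\mathcal T$ consists of the arrays

$$
\xi_{jt}=\operatorname{Re}\left[e^{-\mathrm i\arg E_{jt}}\left(\dot u_j\cdot a_t+u_j\cdot\dot a_t\right)\right]. \tag{9}
$$

Restriction to $\Omega$ is injective on $\mathcal T$. Indeed, the observed part of $\Psi$ has locally constant rank at almost every point, so the kernel of its derivative is tangent to its fiber. By Theorem 1(i), all of $\Psi$ is constant on this fiber.

To first order, the fit therefore projects the noise orthogonally onto the observed part of $\mathcal T$. The delta method gives a centered normal limit in Eq. (4), with variance

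$$
\rho_*=\max_{0\ne\xi\in\mathcal T}\frac{\xi_{i0}^2}{\|\xi_\Omega\|^2}. \tag{10}
$$

The Fisher information of the counts in the direction $\xi$ is $4N\|\xi_\Omega\|^2$, so Eq. (10) is the Cramér–Rao bound in the units of Eq. (4). For integer $N$, the counts are sufficient statistics for $N$ independent Poisson arrays with mean $I$. The local asymptotic minimax theorem states that, in a smooth model with nonsingular information, no estimator has a limiting worst-case quadratic risk below this bound over $N^{-1/2}$ neighborhoods [18, Theorem 8.11]. ∎

**Part (ii).** Equation (10) is equivalent to

$$
\eta_*=1-\max_{0\ne\xi\in\mathcal T}\frac{\xi_{i0}^2}{\|\xi_\Omega\|^2+\xi_{i0}^2}. \tag{11}
$$

We use the fact that, on a subspace with orthogonal projector $\Pi$, the maximum of $\xi_l^2/\|\xi\|^2$ is $\Pi_{ll}$.

Varying only $u_i$ in Eq. (9) produces a subspace $\mathcal G(u_i)\subset\mathbb R^{n+1}$, which has dimension $d$ by (F1). Let $h_0,\dots,h_n$ be the diagonal entries of its projector. They sum to $d$ and are exchangeable, so $\mathbb Eh_0=d/(n+1)$. Restricting the maximum in Eq. (11) to this subspace gives $\eta_*\le1-h_0$, which proves Eq. (5).

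For the limit of a large border, fix the amplitudes. Let $q_u(\dot A)$ be the squared distance from the row in Eq. (9) to $\mathcal G(u)$. It is a nonnegative quadratic form in $\dot A=(\dot a_t)_t$ and does not depend on $\dot u$. Let $\mathcal Z$ be the null space of the form $\mathbb E[q_u/(1+|u|^2)]$, where the average is over the border distribution.

For $\dot A\in\mathcal Z$, we have $q_u(\dot A)=0$ on a set of $u$ of positive measure. After entry $t$ is multiplied by $|u\cdot a_t|$, this condition becomes the vanishing of minors of order $d+1$ that are polynomials in $\operatorname{Re}u$ and $\operatorname{Im}u$. It therefore holds for almost every $u$. In particular, $q_{u_i}$ vanishes on $\mathcal Z$. The law of large numbers on the quotient by $\mathcal Z$ now gives, almost surely for large $b$,

$$
q_{u_i}\le\kappa_b\sum_{j\in\text{border}}q_{u_j},\qquad\kappa_b=O(1/b).
$$

Write row $i$ of $\xi$ as $\xi^\parallel+\xi^\perp$, with components in $\mathcal G(u_i)$ and orthogonal to it. The denominator in Eq. (11) is at least $\|\xi^\parallel\|^2+\|\xi^\perp\|^2/\kappa_b$. The Cauchy–Schwarz inequality gives

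$$
\xi_{i0}^2\le\left(\sqrt{h_0}\,\|\xi^\parallel\|+\|\xi^\perp\|\right)^2\le(h_0+\kappa_b)\left(\|\xi^\parallel\|^2+\|\xi^\perp\|^2/\kappa_b\right).
$$

Hence $1-h_0-\kappa_b\le\eta_*\le1-h_0$, and bounded convergence proves the limit.

For exchangeable pixels, restrict $\mathcal T$ to pixel $i$ and the border. This can only increase the maximum in Eq. (11). The overall phase of each $u_j$ and each $a_t$ is irrelevant, so the restricted space has dimension at most $d(b+1)+d(n+1)$. The $(b+1)(n+1)$ diagonal entries of its projector have equal expectations. Thus

$$
\mathbb E\,\eta_*\ge1-\frac d{n+1}-\frac d{b+1}.\qquad∎
$$

**Part (iii).** For a method of the first kind, the weights approach the solution set of Eq. (8), by the proof of Theorem 1(iii). Conditionally on the weights, the noise in Eq. (4) is asymptotically normal with variance $\sum_tw_t^2I_{it}/I_{i0}$.

For a method of the second kind, let $w$ be its gradient with respect to the library intensities at pixel $i$. Adding $(a_t^T\Delta\bar a_t)_t$ to row $i$, with $\Delta$ Hermitian, keeps the rank at most $K^2$. Exactness for all small $\Delta$ forces Eq. (8). Noise at other pixels is independent and only adds variance.

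In both cases, Eq. (8) has no solution when $n<K^2$. For $n\ge K^2$, regard $\phi_t=a_ta_t^\dagger/\sqrt{I_{it}}$ as a vector in $\mathbb R^{K^2}$. Minimizing the variance subject to Eq. (8) gives

$$
\rho\ge\phi_0^T\Big(\sum_{t=1}^n\phi_t\phi_t^T\Big)^{-1}\phi_0=\frac{\tilde h_0}{1-\tilde h_0},
\qquad
\tilde h_t=\phi_t^T\Big(\sum_{l=0}^n\phi_l\phi_l^T\Big)^{-1}\phi_t .
$$

The $\tilde h_t$ are exchangeable and sum to $K^2$. Since $\eta\le1-\tilde h_0$, Eq. (6) follows. ∎

### C. Proof of Theorem 3

**Nondegeneracy.** The vectors $v_j/\varepsilon$ and the non-basis vectors $\beta_t$ are generic and do not depend on $\varepsilon$. There are $m(m+3)/2=(K-1)(2K+1)$ linear and quadratic monomials in $m$ variables. The $b-1$ remaining border pixels therefore give a design matrix of full column rank in step 2.

There are $n-m\ge3$ non-basis columns. We claim that, for generic $\beta_t$, the equations

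$$
GQ_t=Q_tG'\quad\text{for all non-basis }t
$$

force $G=G'$ to be a multiple of the identity. Such pairs always solve the equations, and the claim is the nonvanishing of a polynomial minor. One example is therefore enough. Take three vectors

$$
-\gamma(1,\dots,1),\qquad-\gamma(1,2,\dots,m),\qquad\gamma^{-1}(1,\dots,1).
$$

As $\gamma\to0$, their rescaled matrices $Q_t$ tend to the identity, to $\operatorname{diag}(1,\dots,m)$, and to the all-ones matrix. In this limit, the first equation gives $G=G'$, the second makes $G$ diagonal, and the third makes it scalar. The rank cannot drop for small $\gamma$, which proves the claim.

Now set $G=J^{-1}F$ and $G'=J^TF'$. By Eq. (3), the exact linear system in step 3 has a one-dimensional kernel, spanned by $(J,J^{-T})$. This system does not depend on $\varepsilon$. Under a small perturbation, the normalized output of step 3 therefore differs from $\pm J$ by at most a constant times the perturbation.

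**One round.** Hats denote computed quantities. Implied constants depend only on the vectors $\omega_j,\chi_t$. Let $e=\min_\pm\|\hat Y\pm Y\|$ be the error at the start of a round. Assume that $e\le e_0$, where $e_0=\|Y\|=O(\varepsilon)$ is its initial value. Put $x=\varepsilon e+\delta$, so that $x=O(\varepsilon^2)$.

We have $\hat R-R=O(\delta)$, and the square root is taken near one. Step 1 thus gives

$$
\hat v_j-v_j=O(x),\qquad\hat\beta_t-\beta_t=O(x/\varepsilon).
$$

Insert $\hat R=1+2X+X^2+Y^2+O(\delta)$ into the definition of $\hat T$. The linear terms leave

$$
2v_j^T(\beta_t-\hat\beta_t)=2\hat v_j^T(\beta_t-\hat\beta_t)+O(x^2/\varepsilon).
$$

Each quadratic term differs from its exact value by $O(\varepsilon x)$. Since $x^2/\varepsilon=O(\varepsilon x)$, we obtain

$$
\hat T_{jt}=2\hat v_j^T(\beta_t-\hat\beta_t)+\hat v_j^TW_t\hat v_j+O(\delta+\varepsilon x).
$$

The regression absorbs the first term exactly. In the variables $\hat v_j/\varepsilon$, its smallest singular value stays bounded away from zero. Hence

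$$
\hat W_t-W_t=O(\zeta),\qquad\hat Q_t-Q_t=O(\zeta),\qquad\zeta=\frac{\delta}{\varepsilon^2}+\frac x\varepsilon .
$$

For small $c$, the quantity $\zeta$ is small, and step 3 gives $\hat J=\pm J+O(\zeta)$. After step 4, the new error is

$$
e'=O(\varepsilon\zeta+x)\le C_1\left(\varepsilon e+\delta/\varepsilon\right).
$$

Decreasing $c$ ensures that $e'\le e_0$ and $C_1\varepsilon\le1/2$. By induction,

$$
e_\ell\le(C_1\varepsilon)^\ell e_0+2C_1\delta/\varepsilon .
$$

The error of $\hat R_{i0}$ in round $\ell$ is $O(x+\varepsilon e')=O(\delta+\varepsilon e_{\ell-1})$. Restoring the normalization adds a relative error $O(\delta)$. This proves Eq. (7).

**Linear combinations.** After normalization, frame $t$ is

$$
1+2\varepsilon\operatorname{Re}(\omega_i\cdot\chi_t)+\varepsilon^2|\omega_i\cdot\chi_t|^2 .
$$

The constant, real linear, and Hermitian quadratic functions of $\omega_i$ span a space of dimension $K^2$. A basis of this space remains independent on $K^2$ generic pixels. For $n<K^2$, the coefficient vector $(1,\chi_0,\chi_0\chi_0^\dagger)$ lies at a positive distance from the real span of the library's coefficient vectors, as in Theorem 1(iii). This distance does not depend on $\varepsilon$. Every coefficient is multiplied by at least $\varepsilon^2$, so the residual is at least $c\varepsilon^2$.

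**Efficiency.** Photon noise has $\delta=O_P(N^{-1/2})$. After $\lceil\log_2N\rceil$ rounds, the matrix with entries $\hat v_j^T\hat\beta_t+\mathrm i\hat Y_{jt}$ is within $O_P(N^{-1/2})$ of $Z$ or $\bar Z$. Truncate it to complex rank $K-1$ and restore the row and column factors. This gives a point $\hat\mu$ on the model manifold of Appendix B with $\hat\mu-\mu=O_P(N^{-1/2})$.

The Gauss–Newton step adds to $\hat\mu$ the tangent vector whose observed part best fits the residual. The tangent space varies smoothly, and $\mu-\hat\mu$ differs from a tangent vector by $O_P(N^{-1})$. The resulting error therefore equals the projected noise up to $O_P(N^{-1})$. Its limiting variance is given by Eq. (10). ∎
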